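\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eqd}{\overset{d}{=}}

\title[A Pathwise Proof of the Infinite Collision Property]{A Pathwise Proof of the Infinite Collision Property for Reversible Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Hutchcroft and Peres showed that two independent random walks on a recurrent reversible random rooted graph, with a common starting point, almost surely have infinitely many collisions. We give a proof that computes no transition probabilities: the probability of finitely many collisions is the sum of infinitely many equal terms, and so is zero.
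\end{abstract}

\maketitle

\section{Introduction}

Two walks $X=\langle X_n\rangle_{n\geq0}$ and $Y=\langle Y_n\rangle_{n\geq0}$ on a connected, locally finite graph $G$ \textbf{collide} at time $n$ if $X_n=Y_n$. The graph has the \textbf{infinite collision property} if, whatever their common starting vertex, two independent simple random walks almost surely (a.s.) have infinitely many collision times. On a Euclidean lattice, as P\'olya observed, this is a question about the returns of a single walk. In general it is not: Krishnapur and Peres \cite{KP04} found recurrent graphs, such as the comb, on which the number of collisions is a.s.\ finite.

The property was established for several particular random graphs by Chen and Chen \cite{CC10} and by Barlow, Peres and Sousi \cite{BPS12}, using quantitative estimates. Hutchcroft and Peres \cite{HP15} then proved the following general theorem, whose terms are defined in Section~\ref{S:Definitions}.

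\begin{theorem}[Hutchcroft and Peres]\label{T:Main}
If a random rooted graph $(G,\rho)$ is reversible and a.s.\ recurrent, then $G$ a.s.\ has the infinite collision property.
\end{theorem}

Among the examples given in \cite{HP15} are the uniform infinite planar triangulation and quadrangulation, and the incipient infinite cluster in $\Z^2$.

Hutchcroft and Peres gave two versions of their proof, one by mass transport and one by reversibility. The second is the simplest earlier proof that we know of, and the later treatments \cite{HH22,AM26} adapt or invoke their argument. Both versions condition on $G$ and introduce, for each vertex $v$, the probability that two walks from $v$ never collide again. The time and place of the last collision are described in terms of this function and the squared transition probabilities. Rerooting the graph turns the resulting double sum into a weighted Green function, whose divergence forces the weight to vanish.

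The purpose of this note is to show that this computation, short as it is, can be dispensed with. We keep two ideas from \cite{HP15}: to look at the last collision, and to use reversibility to trade collisions for returns. We apply them to the paths themselves, and we index the returns by their \emph{order} rather than by their \emph{time}. All the terms of the sum then become equal, and we conclude as in the proof of the Poincar\'e recurrence theorem. The proof needs no function on the vertices, no sum over vertices, no transition probabilities and no Green function. Its only tool is the strong Markov property.

The proof is given in Section~\ref{S:Proof}. In Section~\ref{S:Extensions} we note that it applies unchanged to networks, and that it also shows that whatever happens at one collision happens at infinitely many.

\subsection{Definitions}\label{S:Definitions}
Graphs are connected and locally finite, and may have multiple edges and loops. At each step, \textbf{simple random walk} crosses an edge chosen uniformly from those leaving its current position. A graph is \textbf{recurrent} if this walk a.s.\ returns to its starting point. A \textbf{random rooted graph} $(G,\rho)$ is a random graph with a distinguished vertex. As usual, graphs with distinguished vertices or paths are considered up to isomorphism, with the Borel $\sigma$-algebra of the local topology; see \cite{AL07,BC12}. We call $(G,\rho)$ \textbf{reversible} if the first step $X_1$ of a simple random walk from $\rho$ satisfies
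\[ (G,\rho,X_1)\eqd(G,X_1,\rho). \]

A unimodular random rooted graph with finite expected degree becomes reversible when its law is biased by $\deg(\rho)$ \cite[Proposition 2.5]{BC12}. Biasing does not change the null sets, so the unimodular form of the theorem in \cite{HP15} is a consequence of Theorem~\ref{T:Main}.

For a path $x=\langle x_j\rangle_{j\geq0}$, we write $\theta^n x=\langle x_{n+j}\rangle_{j\geq0}$ for the path with its first $n$ steps deleted. We say that two paths $x$ and $y$ \textbf{part} if $x_0=y_0$ and $x_j\neq y_j$ for all $j\geq1$. Thus $\theta^nx$ and $\theta^ny$ part exactly when the last collision of $x$ and $y$ is at time $n$.

\section{Proof of Theorem~\ref{T:Main}}\label{S:Proof}

\begin{proof}
Given $(G,\rho)$, let $X$ and $Y$ be independent simple random walks from $\rho$. Let $\P$ be the joint law of the graph and the walks.

The triples $(G,\theta X,Y)$ and $(G,X,\theta Y)$ are obtained by running independent walks from the two roots of $(G,X_1,\rho)$ and of $(G,\rho,Y_1)$ respectively, so by reversibility they have the same law. Deleting further steps gives $(G,\theta^{a+1}X,\theta^bY)\eqd(G,\theta^aX,\theta^{b+1}Y)$ for all $a,b\geq0$, and hence
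\begin{equation}\label{eq:transfer}
(G,\theta^nX,\theta^nY)\eqd(G,\theta^{2n}X,Y)\qquad\text{for all }n\geq0.
\end{equation}

Let $0=\tau_0<\tau_1<\cdots$ be the even times at which $X$ is at $\rho$. By recurrence there are a.s.\ infinitely many. (Given the graph, the lengths of the excursions from $\rho$ are i.i.d., so a.s.\ either none or infinitely many of them are odd.) By the strong Markov property of $X$,
\begin{equation}\label{eq:restart}
(G,\theta^{\tau_k}X,Y)\eqd(G,X,Y)\qquad\text{for all }k\geq0.
\end{equation}

Since $\theta^{2n}X$ and $Y$ can part only when $2n$ is one of the times $\tau_k$,
\begin{align*}
\P(\text{finitely many collisions})
&=\sum_{n\geq0}\P(\theta^nX\text{ and }\theta^nY\text{ part})\\
&=\sum_{n\geq0}\P(\theta^{2n}X\text{ and }Y\text{ part})&&\text{by \eqref{eq:transfer}}\\
&=\sum_{k\geq0}\P(\theta^{\tau_k}X\text{ and }Y\text{ part})\\
&=\sum_{k\geq0}\P(X\text{ and }Y\text{ part})&&\text{by \eqref{eq:restart}.}
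\end{align*}
The last series has equal terms and its sum is at most one, so its sum is zero.

Thus, for almost every $(G,\rho)$, the walks from $\rho$ a.s.\ collide infinitely often. They have positive probability of being together at any given vertex $v$ at time $d(\rho,v)$, so by the Markov property the same is true of two walks from $v$.
\end{proof}

\begin{remark}
Reversibility is used only for \eqref{eq:transfer}, and recurrence only for \eqref{eq:restart}. Neither identity is new. The first is a form of the stationarity of the two-sided walk on a reversible random graph (see \cite[Section 4]{AL07}), and is the analogue of the formula $\P(X_a=Y_b)=\P(X_{a+b}=X_0)$ used for regular graphs in \cite{KP04}. Neither is enough alone, since $\Z^3$ satisfies the first and the comb satisfies the second.
\end{remark}

\section{Extensions}\label{S:Extensions}

\subsection{Networks}
A \textbf{network} $(G,c)$ is a graph whose edges carry positive conductances $c(e)$. Its random walk chooses among the edges leaving its current position with probabilities proportional to their conductances. Recurrence and the infinite collision property now refer to this walk, and a random rooted network is \textbf{reversible} if $(G,c,\rho,X_1)\eqd(G,c,X_1,\rho)$. We recover the network version of Theorem~\ref{T:Main}, which is also due to Hutchcroft and Peres.

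\begin{theorem}\label{T:Network}
If a random rooted network $(G,c,\rho)$ is reversible and a.s.\ recurrent, then $(G,c)$ a.s.\ has the infinite collision property.
\end{theorem}

\begin{proof}
The only fact about the steps of simple random walk used in Section~\ref{S:Proof} is that each neighbour is chosen with positive probability. The proof therefore applies word for word with $(G,c)$ in place of $G$.
\end{proof}

\subsection{Events at collision times}
The calculation in Section~\ref{S:Proof} applies to the last occurrence of any event that entails a collision.

\begin{theorem}\label{T:Events}
Let $(G,\rho)$, $X$ and $Y$ be as in Section~\ref{S:Proof}, and let $A$ be a measurable set of triples $(G,x,y)$ in which $x$ and $y$ are paths with $x_0=y_0$. Then the set
\[ S=\{n\geq0:(G,\theta^nX,\theta^nY)\in A\} \]
is a.s.\ either empty or infinite.
\end{theorem}

\begin{proof}
Let $B$ be the set of $(G,x,y)\in A$ such that $(G,\theta^jx,\theta^jy)\notin A$ for all $j\geq1$. Then $(G,\theta^nX,\theta^nY)\in B$ exactly when $n$ is the largest element of $S$, while $(G,\theta^{2n}X,Y)\in B$ only when $2n$ is one of the times $\tau_k$. By \eqref{eq:transfer} and \eqref{eq:restart},
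\[
\P(0<|S|<\infty)=\sum_{n\geq0}\P\big((G,\theta^{2n}X,Y)\in B\big)=\sum_{k\geq0}\P\big((G,X,Y)\in B\big),
\]
and as before the sum must be zero.
\end{proof}

For example, fix $r\geq1$ and a finite rooted graph $H$, and let $A$ require that $x_0=y_0$ and that the ball of radius $r$ about $x_0$ be isomorphic to $H$. There are only countably many choices of $r$ and $H$. Hence a.s., for every $r$, infinitely many collisions take place at vertices whose ball of radius $r$ is isomorphic to that of the root.

\end{document}
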